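\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\operatorname}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\num}{\mathcal{N}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\band}{\mathcal{B}}
\newcommand{\RR}{\op{RR}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title{Clusters and gaps of non degenerate magnetic Laplacians\\ beyond bounded energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta_k$ be the magnetic Laplacian on the $k$-th power of a line bundle with non degenerate curvature over a compact manifold. At bounded energy, the eigenvalues of $k^{-1}\Delta_k$ are known to form clusters counted by Riemann-Roch numbers. We prove this counting formula uniformly in the energy, with optimal exponents. When the metric is compatible with the curvature, we locate the clusters and gaps in the whole range $[0,\ep k]$, with an optimal remainder, in terms of closed magnetic geodesics. In particular the gaps close at the level $\sqrt{2k/\varpi}+\bigo(1)$, where $\varpi$ is the oscillation of a corrected holomorphic sectional curvature.
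\end{abstract}

\section{Introduction}

In a strong non degenerate magnetic field, the low spectrum of a Bochner Laplacian is made of clusters, which generalise the Landau levels. Charles \cite{Ch1} proved that the size of each cluster is a Riemann-Roch number. In his theorem the cluster is fixed first, and the field strength $k$ is then taken large enough.

For a given large $k$, one would like to know how many clusters there are, where they lie, and whether the Riemann-Roch formula holds for all of them. We answer these questions by letting the energy grow with $k$.

\subsection{The magnetic Laplacian and its pointwise data}

Let $(M^{2n},g)$ be a closed connected Riemannian manifold. Let $L$ be a Hermitian line bundle with a unitary connection of curvature $\frac1i\om$, where $\om$ is non degenerate. Let $A$ be a Hermitian bundle with a unitary connection, and $V$ a Hermitian section of $\op{End}A$. We study
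\[ \Delta_k=\tfrac12\nabla^*\nabla+kV \qquad\text{acting on } \mathcal C^\infty(M,L^k\otimes A). \]
We use the Riemannian volume. Up to conjugation, another volume form adds a bounded term to $\Delta_k$, which all our remainders absorb. The eigenvalues of $k^{-1}\Delta_k$ are $\la_{k,1}\leqslant\la_{k,2}\leqslant\cdots$, and $N(\la,k)$ is the number of those in $]-\infty,\la]$.

Write $\om=g(j_B\cdot,\cdot)$ and $j=|j_B|^{-1}j_B$. Let $(u_i)$ be an eigenbasis of $\frac1i j_B$ in $T^{1,0}_yM$, with eigenvalues $0<B_1(y)\leqslant\dots\leqslant B_n(y)$. The model operator $\Box_y$ acts on $\op{Sym}(T^{1,0}_yM)\otimes A_y$, and equals $\sum_i B_i(y)(\alpha_i+\frac12)+V(y)$ on $u^\alpha\otimes A_y$. Set $\Sigma=\bigcup_y\op{sp}\Box_y$. For $\la\notin\Sigma$, the images of $1_{]-\infty,\la]}(\Box_y)$ form a vector bundle $F_\la$. For a complex bundle $B$, we set $\RR(B)=\int_M\op{ch}(B)\op{Todd}(M,j)$.

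We will use the following two statements, which are Theorems 1.1 and 1.2 of \cite{Ch1}.
\begin{itemize}
\item[(C1)] For fixed $\la\notin\Sigma$ and $k$ large, $N(\la,k)=\RR(L^k\otimes F_\la)$.
\item[(C2)] For fixed $\Lambda$, the eigenvalues $\la_{k,i}\leqslant\Lambda$ are within $C_\Lambda k^{-1/2}$ of $\Sigma$.
\end{itemize}

\subsection{Uniform Riemann-Roch law}

Our first result holds for arbitrary data. Let $\langle\la\rangle=1+|\la|$.

\begin{theo}\label{th:uniform}
There exists $C>0$ such that for all $k\geqslant1$ and all $\la\in\R$ with
\begin{equation}\label{eq:32}
\op{dist}(\la,\Sigma)\geqslant C\langle\la\rangle^{3/2}k^{-1/2},
\end{equation}
$\la$ is not an eigenvalue of $k^{-1}\Delta_k$ and $N(\la,k)=\RR(L^k\otimes F_\la)$.

If $V$ is scalar and the $B_i$ are constants with $B_i\neq B_{i'}+B_{i''}$ for all $i,i',i''$, then \eqref{eq:32} can be replaced by $\op{dist}(\la,\Sigma)\geqslant C\langle\la\rangle^2k^{-1}$.
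\end{theo}

So gaps of fixed length survive up to $\la$ of order $k^{1/3}$, and of order $k^{1/2}$ in the second case. Both bounds are optimal, see Section \ref{sec:optimal}.

\subsection{Bands and closed magnetic geodesics}\label{sec:bands}

Assume now that $j_B=j$ and $V=0$, so that $\Sigma=\frac n2+\N$. A magnetic geodesic is a solution of $\nabla_t\dot\gamma=-j\dot\gamma$, and its energy is $\frac12|\dot\gamma|^2$. We only consider small positive energies. We call $\gamma$ \emph{short} if it is periodic with a period in $[\pi,3\pi]$. It then bounds a small disc $D$, and its action is
\[ S(\gamma)=\frac1{2\pi}\Bigl(\int_\gamma|\dot\gamma|^2dt+\int_D\om\Bigr). \]
For small $I>0$, let $E_-(I)$ and $E_+(I)$ be the least and the greatest energy of a short geodesic with action $I$. Their existence is proved in Section \ref{sec:geod}. For $m\in\N$ define
\[ \band_{m,k}=\bigl[kE_-(I),\,kE_+(I)\bigr]\quad\text{with } I=\frac{m+n/2}{k},\qquad D_{m,k}=\sum_{l=0}^m\RR(L^k\otimes A\otimes\op{Sym}^lT^{1,0}M), \]
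and $D_{-1,k}=0$.

\begin{theo}\label{th:bands}
Assume $j_B=j$ and $V=0$. There exist $\ep,C>0$ such that for all $k\geqslant1/\ep$ and all $0\leqslant m\leqslant\ep k$:
\begin{enumerate}
\item the eigenvalues $\la_{k,i}$ with $D_{m-1,k}<i\leqslant D_{m,k}$ are within $C(m+1)/k$ of $\band_{m,k}$;
\item every point of $\band_{m,k}$ is within $C(m+1)/k$ of the spectrum of $k^{-1}\Delta_k$.
\end{enumerate}
\end{theo}

The bands may overlap, and nothing is assumed on the magnetic flow. Up to the remainder, the theorem determines all the gaps below $\ep k$ and the number of eigenvalues below each. The order of the remainder is optimal, and so is the range of $m$ up to the value of $\ep$.

The bands can be computed to second order. For a unit vector $v$, let
\begin{equation}\label{eq:kappa}
\kappa(v)=K(v,jv)-\tfrac13|(\nabla_vj)v|^2,
\end{equation}
where $K$ is the sectional curvature and $\nabla$ the Levi-Civita connection of $g$. Let $\kappa_-$, $\kappa_+$ be the minimum and maximum of $\kappa$, and $\varpi=\kappa_+-\kappa_-$. Let $\Gamma_{m,k}=\la_{k,D_{m,k}+1}-\la_{k,D_{m,k}}$ be the $m$-th gap.

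\begin{cor}\label{cor:gaps}
We have $E_\pm(I)=I+\frac12\kappa_\pm I^2+\bigo(I^3)$. Moreover there are $\ep,C>0$ such that the following holds for large $k$.
\begin{enumerate}
\item Let $\varpi>0$. For $m\leqslant\sqrt{2k/\varpi}-C$, the gap $\Gamma_{m,k}$ is positive and
\[ \Gamma_{m,k}=1-\frac{\varpi m^2}{2k}+\bigo(k^{-1/2}). \]
Every $\la\in[\sqrt{2k/\varpi}+C,\ep k]$ is within $C\la/k$ of the spectrum.
\item Let $\varpi=0$. Then $\Gamma_{m,k}\geqslant\frac12$ for $m\leqslant\ep k^{2/3}$. This holds for $m\leqslant\ep k$ if all the magnetic geodesics of small energy are short.
\end{enumerate}
\end{cor}

On a K\"ahler manifold this is a dichotomy. Either the holomorphic sectional curvature is constant and the clusters stay apart up to $m=\ep k$, or they merge at $m=\sqrt{2k/\varpi}+\bigo(1)$. We do not determine the exact band edges when $j_B\neq j$ or $V\neq0$.

\subsection{Comparison with earlier results}

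The first cluster goes back to Guillemin and Uribe \cite{GU}. Gaps between higher clusters were found by Faure and Tsujii \cite{FT}, Kordyukov \cite{Ko} and Charles \cite{Ch1}, and the dimensions were computed in \cite{Ch1,Ch2}. These works, like the recent paper \cite{Fa} on cotangent bundles, treat a bounded range of $\la$. On surfaces of constant curvature the clusters are explicit up to $m$ of order $k$ \cite{IL,CL}.

Correcting an operator with periodic flow so that its spectrum becomes integral is a classical idea \cite{We,CdV,HR}. So is the use of integrality to show that multiplicities are eventually polynomial \cite{CdV,BG}; see \cite{KT} for a magnetic flow which is periodic at one fixed energy. Birkhoff normal forms give estimates uniform in the energy near an isolated minimum \cite{CV} and near magnetic wells \cite{RV,Mo}. The new point in Section \ref{sec:number} is an exact recurrence for the multiplicities, valid from the bottom of the spectrum up to $\ep k$. It propagates (C1), which we use and do not reprove.

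Proposition \ref{prop:action} is an analogue of the quasi-invariant normal form of Abbondandolo, Benedetti and Edtmair for contact forms \cite{ABE}. Its proof uses the reduction of Bottkol \cite{Bo}. A curvature term corrected by the Nijenhuis tensor $N$ was introduced by Benedetti, Bimmermann and Sanjay \cite{BBS} as an obstruction to periodicity of the magnetic flow. In terms of the Chern connection, \eqref{eq:kappa} reads $K^{\rm Ch}+\frac1{24}|N_v^*v|^2$. The relative sign in \cite{BBS} is the opposite one, so we derive \eqref{eq:kappa} independently.

\subsection{Outline of the paper}

Section \ref{sec:calculus} sets up the operator calculus and two comparison estimates. Section \ref{sec:number} constructs number operators and computes their multiplicities. Theorem \ref{th:uniform} is proved in Section \ref{sec:uniform}, and the two parts of Theorem \ref{th:bands} in Sections \ref{sec:geod} and \ref{sec:quasi}. Section \ref{sec:misc} contains the proof of Corollary \ref{cor:gaps} and the examples.

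\section{Operators near the zero section}\label{sec:calculus}

In Sections \ref{sec:calculus} and \ref{sec:number}, $V=0$ and the $B_i$ are constant. Their distinct values are $\beta_1,\dots,\beta_s$, with eigenbundles $T_a\subset T^{1,0}M$ of rank $n_a$. We set $h=1/k$ and take $k$ large. The constant $\ep>0$ may decrease finitely many times.

\subsection{Phase space}

In a unitary frame of $L$ where $\nabla=d-i\alpha$, the operator $\frac hi\nabla$ of $L^k$ has symbol $\xi=\eta-\alpha(x)$. So the phase space is $T^*M$ with the form $\Om=d\xi\wedge dx+\om$, and $h^2\Delta_k$ has principal symbol $H=\frac12|\xi|^2$. Our conventions are $\iota_{X_f}\Om=-df$ and $\{f,f'\}=X_ff'$. We identify $M$ with the zero section, which is symplectic. We write $O(N)$ for a function vanishing to order $N$ along $M$, and call it \emph{flat} if this holds for all $N$.

Split $H=\sum H_a$ according to the eigenbundles. Along $M$, the Poisson brackets of the components of $\xi$ are given by $\om$. Hence $H_a$ is, to second order, a sum of $n_a$ oscillators of frequency $\beta_a$ in the symplectic normal directions. By the symplectic neighbourhood theorem, we can identify a neighbourhood of $M$ with a neighbourhood of the zero section of a Hermitian bundle $\bigoplus W_a$, $\op{rank}W_a=n_a$, so that
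\begin{equation}\label{eq:actions}
\mu_a:=|w_a|^2\ \text{ generates the rotation } w_a\mapsto e^{-it}w_a,\qquad H_a=\beta_a\mu_a+O(3).
\end{equation}
We call any such $(\mu_a)$ a \emph{system of actions}, and set $\mu=\sum\mu_a$. Local unitary fibre coordinates satisfy $\{w_i,\bar w_l\}=i\delta_{il}$ on $M$.

\subsection{The algebra $\Psi$}

Let $\Psi$ be the algebra of families $c(h)\op{id}+P_k$ acting on $L^2(M,L^k\otimes A)$, where $c(h)$ is a scalar and $P_k$ is, in local unitary frames, a compactly microlocalised $h$-pseudodifferential operator. Both are required to have full expansions in powers of $h$. We write $\sigma$ for the principal symbol. We use the standard calculus \cite{DS,Zw}, including functional calculus and Egorov's theorem; see \cite{CL} for the setting of line bundles. We also need three standard facts.

\begin{itemize}
\item[(S1)] There is a linear quantisation $\op{Op}^+$ with values in $\Psi$ which sends non negative symbols to non negative operators. It is obtained by patching anti-Wick quantisations with a quadratic partition of unity.
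\item[(S2)] Let $P=P^*\in\Psi$ have a scalar principal symbol which is $O(2)$ and has a $2\pi$-periodic flow near $M$. Then $Qe^{2\pi ikP}\in\Psi$ if $Q\in\Psi$ is microsupported close to $M$. Indeed this is a Fourier integral operator associated with the identity, and its constant action is $0$, as one sees at the fixed points.
\item[(S3)] Let $\sigma(P)$ be scalar, with Taylor expansion $\frac12\sum_{i\leqslant l}(x_i^2+\eta_i^2)+\cdots$ at $z$ in some linear symplectic coordinates. The subprincipal Weyl symbol $\op{sub}P(z)$ is then intrinsic. There are normalised Gaussian states $\varphi$ centred at $z$, with any given polarisation in $A$, such that
\[ kP\varphi=\bigl(\tfrac l2+\op{sub}P(z)\bigr)\varphi+\bigo(h^{1/2}),\qquad Q\varphi=\sigma(Q)(z)\varphi+\bigo(h^{1/2})\quad\forall Q\in\Psi. \]
\end{itemize}

Let $\Psi_N$ consist of the operators whose local symbols $\sum h^lp_l$ satisfy $p_l=O(N-2l)$, with $\Psi_N=\Psi$ for $N\leqslant0$. This does not depend on the charts, because a change of chart or frame costs at most two derivatives per power of $h$. For the same reason, $\op{Op}^+(f)\in\Psi_N$ when $f=O(N)$. The composition formula gives
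\[ \Psi_N\Psi_{N'}\subset\Psi_{N+N'},\qquad k[P,Q]\in\Psi_{N+N'-2}\quad\text{for }P\in\Psi_N,\ Q\in\Psi_{N'},\ \sigma(P)\text{ scalar}. \]
In that formula, the terms with derivatives tangent to $M$ have higher weight. So $\bigoplus\Psi_N/\Psi_{N+1}$ is the algebra of sections of a bundle over $M$. Its fibre is $\op{End}A_y$ tensored with the Weyl algebra generated by $w_i,\bar w_i,h$, with $[w_i,\bar w_l]=h\delta_{il}$.

Factorising the principal symbol shows that, for $N\geqslant 1$,
\begin{equation}\label{eq:factor}
\Psi_N=\op{span}(\Psi_1\Psi_{N-1})+h\Psi_{N-2}.
\end{equation}
By Egorov's theorem and induction, $\Psi_N$ is therefore preserved by conjugation with $e^{ikP}$, for $P=P^*\in\Psi_2$ with scalar principal symbol.

Fix a non decreasing smooth $f$ with $f(t)=t$ for $t\leqslant1$ and $f$ constant for $t\geqslant2$. Set $\hat H=f(h^2\Delta_k)\in\Psi_2$. Then $\op{sub}\hat H=0$ on $M$. Call $P=P^*\in\Psi$ \emph{admissible} if $\sigma(P)$ is scalar and lies between two positive multiples of $f(H)$. Its spectrum below a fixed small constant is discrete and has $\bigo(k^{2n})$ elements. We denote by $N_P$ its counting function and by $\mathcal V_P(E)$ the image of $1_{]-\infty,E]}(P)$.

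\subsection{Comparison estimates}

\begin{lemme}\label{lem:weight}
If $P$ is admissible and $Q\in\Psi_N$, then $\|Q\psi\|\leqslant C(|E|+h)^{N/2}\|\psi\|$ for $\psi\in\mathcal V_P(E)$.
\end{lemme}

\begin{proof}
By (S1), $P\geqslant-Ch$, and $Q^*Q\leqslant C(P+Ch)$ for $Q\in\Psi_1$. If moreover $D\in\Psi_{N-1}$, then
\[ \|QD\psi\|^2\leqslant C\bigl(\|D(P+Ch)\psi\|+\|[P,D]\psi\|\bigr)\|D\psi\|. \]
Since $k[P,D]\in\Psi_{N-1}$ and $P$ preserves $\mathcal V_P(E)$, the result follows by induction from \eqref{eq:factor}.
\end{proof}

By the min-max principle, if $P,Q$ are admissible and $Q-P\in\Psi_N$, then for small $E$
\begin{equation}\label{eq:minmax}
N_Q\bigl(E+C(|E|+h)^{N/2}\bigr)\geqslant N_P(E).
\end{equation}
For $N=4$ we need the exact second order term.

\begin{lemme}\label{lem:garding}
Let $P,Q$ be admissible with principal symbols $p,q$, and $Q-P\in\Psi_4$. Let $h/4\leqslant E\leqslant\ep$ and $E'=\max_{\{p=E\}}q$. Then $\langle Q\psi,\psi\rangle\leqslant E'+ChE$ for every unit $\psi\in\mathcal V_P(E)$.
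\end{lemme}

\begin{proof}
Choose Morse-Bott coordinates in which $p=|w|^2$ near $M$, and let $\partial_p$ be the derivative along rays. As $K=q-p$ is $O(4)$, the function $\partial_p^2K$ is bounded, and $K_1=p\,\partial_pK$ is smooth and $O(4)$. Cut $K_1$ off away from $M$. Taylor's formula along rays and the identity $\frac1p=\frac1E-\frac{p-E}{pE}$ give
\begin{equation}\label{eq:taylor}
K\leqslant E'-E+E^{-1}K_1(p-E)+C(1+p/E)(p-E)^2.
\end{equation}
This also holds away from $M$, because the last term dominates there.

The difference of the two sides is a finite sum $\sum c_lf_l$, with fixed functions $f_l=O(N_l)$ and coefficients $|c_l|\leqslant CE^{2-N_l/2}$. Two operators of $\Psi_{N_l}$ with principal symbol $f_l$ differ by an element of $h\Psi_{N_l-2}$. So by Lemma \ref{lem:weight}, after applying $\op{Op}^+$ to \eqref{eq:taylor}, we may replace each $\op{Op}^+(f_l)$ by any such operator, at the cost of $\bigo(hE)$.

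Let $Z=E-P$, so that $0\leqslant Z\leqslant CE$ on $\mathcal V=\mathcal V_P(E)$. Let $a$ be the compression of $\op{Op}^+(K_1)$ to $\mathcal V$. We obtain
\[ \langle(Q-E')\psi,\psi\rangle\leqslant-(1-CE)\langle Z\psi,\psi\rangle+E^{-1}|\langle aZ\psi,\psi\rangle|+ChE. \]
By Lemma \ref{lem:weight}, $\|a\|\leqslant CE^2$ and $\|[Z,a]\|\leqslant ChE^2$. With $Y=Z+h$, this gives $\|Y^{-1}aY\|\leqslant CE^2$, hence $\|Y^{-1/2}aY^{1/2}\|\leqslant CE^2$ by interpolation. Thus $|\langle aZ\psi,\psi\rangle|\leqslant CE^2(\langle Z\psi,\psi\rangle+h)$. The result follows for small $E$.
\end{proof}

\section{Number operators}\label{sec:number}

For $m\in\N^s$, let $|m|=\sum m_a$ and $S^m=\bigotimes_a\op{Sym}^{m_a}T_a$.

\begin{theo}\label{th:number}
Let $(\mu_a)$ be a system of actions. There exist $\ep>0$ and commuting self-adjoint operators $\hat\mu_a\in\Psi_2$ with the following properties for large $k$.
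\begin{enumerate}
\item $\sigma(\hat\mu_a)$ is scalar and equals $\mu_a$ near $M$, $\op{sub}\hat\mu_a=0$ on $M$, and $\hat\mu=\sum\hat\mu_a$ is admissible.
\item On $\Hilb=\mathcal V_{\hat\mu}(\ep)$, the joint spectrum of the $\num_a=k\hat\mu_a-n_a/2$ lies in $\N^s$.
\item Every $m\in\N^s$ with $|m|+n/2\leqslant\ep k$ has multiplicity $\RR(L^k\otimes A\otimes S^m)$.
\end{enumerate}
\end{theo}

Below, $\chi$ and $\chi_1$ are cut-off functions equal to $1$ near $0$ and with small support, and $\chi_1=1$ on the support of $\chi$. Operators which agree microlocally near $M$ agree on $\Hilb$ up to $\bigo(h^\infty)$, once $\ep$ is small enough.

\subsection{Construction}

Set $\mu_0=\mu$ and $n_0=n$. We construct $\hat\mu=\hat\mu_0,\hat\mu_1,\dots,\hat\mu_{s-1}$ in turn, and then define $\hat\mu_s$ by $\hat\mu=\sum_{a\geqslant1}\hat\mu_a$.

At step $a$, choose a self-adjoint $P\in\Psi_2$ whose principal symbol is scalar and equals $\mu_a$ near $M$, with $\op{sub}P=0$ on $M$. For $a=0$, take $P$ admissible. For $a\geqslant1$, replace $P$ by the average of $\chi(\hat\mu)P\chi(\hat\mu)$ under conjugation by the $e^{it\num_b}$, $0\leqslant b<a$. These conjugations are $2\pi$-periodic, because the $\num_b$ have integer spectrum on the range of $\chi(\hat\mu)$. So the new $P$ commutes with the $\hat\mu_b$. Its principal symbol is unchanged near $M$. So is $\op{sub}P$ on $M$, because $k[\hat\mu_b,P]\in\Psi_3$.

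Let $U=e^{2\pi i(kP-n_a/2)}$; at step $0$, read $P$ for $\hat\mu$ in what follows. With new, smaller cut-offs, $\chi_1(\hat\mu)U\in\Psi$ by (S2). By (S3), its principal symbol is $1$ on $M$. Hence $\|\chi_1(\hat\mu)(U-1)\|\leqslant\frac12$ if the support of $\chi_1$ is small enough. Then
\[ W=\frac1{2\pi i}\,\chi(\hat\mu)\log\bigl(1+\chi_1(\hat\mu)(U-1)\bigr) \]
belongs to $\Psi_1$, is self-adjoint, and commutes with $P$ and the previous operators. Set $\hat\mu_a=P-hW$. Where $\chi(\hat\mu)=1$, we have $e^{2\pi i\num_a}=1$. This proves the first assertion, and that the joint spectrum on $\Hilb$ is integral.

\subsection{Ladder operators}

Fix $a\geqslant1$, and let $e_a$ be the $a$-th basis vector of $\mathbb Z^s$. An operator $P$ has \emph{degree} $e\in\mathbb Z^s$ if $[\num_b,P]=e(b)P$ for all $b$. For $P\in\Psi$, the Fourier components of $\chi(\hat\mu)P\chi(\hat\mu)$ under the torus action belong to $\Psi$ and have a definite degree.

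Choose finitely many functions $b_i$, linear in $w_a$, with $\sum|b_i|^2=\mu_a$. Quantise them and take Fourier components. This gives $\hat b_i\in\Psi_1$ of degree $-e_a$, with scalar principal symbols equal to $b_i$ near $M$. On $M$ we have $\op{sub}\sum\hat b_i^*\hat b_i=\frac1{2i}\sum\{\bar b_i,b_i\}=-n_a/2$. Hence $\num_a-k\sum\hat b_i^*\hat b_i$ agrees near $M$ with an element of $\Psi_1$. By Lemma \ref{lem:weight}, $\num_a\geqslant-C\ep^{1/2}>-1$ on $\Hilb$. This proves the second assertion.

\begin{lemme}\label{lem:division}
There are $\hat c_i\in\hat b_i^*+h\Psi$ of degree $e_a$ such that $\num_a=k\sum\hat c_i\hat b_i+\bigo(h^\infty)$ on $\Hilb$.
\end{lemme}

\begin{proof}
Let $z$ be near $M$ with $\mu_a(z)=0$. By (S3) and integrality, the eigenvalues of $\op{sub}\hat\mu_a(z)$ are integers. They vanish on $M$, so $\op{sub}\hat\mu_a(z)=0$ by continuity. Hence the Gaussian states at $z$ are within $\bigo(h^{1/2})$ of $\Hilb\cap\ker\num_a$.

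Suppose that $h\num_a-\sum\hat c_i\hat b_i=h^lP$ near $M$, with $l\geqslant1$ and $P\in\Psi$ of degree $0$. This holds for $l=1$ with $\hat c_i=\hat b_i^*$. The left side vanishes on $\Hilb\cap\ker\num_a$, because $\hat b_i$ lowers $\num_a$ and $\num_a\geqslant0$. Testing on the Gaussian states, we see that $p=\sigma(P)$ vanishes on $\{w_a=0\}$.

Egorov's theorem lifts the $a$-th circle action to the bundle $\op{End}A$ in which symbols take values. The lift is trivial over $\{w_a=0\}$, since $\op{sub}\hat\mu_a$ vanishes there. Trivialise this bundle along the rays in $w_a$ with an invariant connection. Then $p$ is a rotation invariant function of $w_a$. So $\sum w_r\partial_{w_r}p=\sum\bar w_r\partial_{\bar w_r}p$, the sums being over the components of $w_a$, and
\[ p(w_a)=2\sum_r w_r\int_0^1(\partial_{w_r}p)(tw_a)\,dt . \]
Thus $p=\sum\gamma_ib_i$ with smooth $\gamma_i$. Let $\hat\gamma_i$ be the component of degree $e_a$ of a quantisation of $\gamma_i$. Adding $h^l\hat\gamma_i$ to $\hat c_i$ replaces $l$ by $l+1$. We iterate, with nested cut-offs equal to $1$ on a fixed neighbourhood of $M$, sum asymptotically, and take components of degree $e_a$.
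\end{proof}

\subsection{Multiplicities}

Let $\Pi_m$ be the joint eigenprojectors in $\Hilb$. For $P\in\Psi$ set $\tau_P(m)=\op{tr}(\Pi_mP)$. The multiplicity is $d=\tau_{\op{id}}$. On functions of $m$, define
\[ \partial u(m)=u(m+e_a)-u(m),\qquad \theta=(m_a+1)\partial . \]
Since $\hat b_i\Pi_{m+e_a}=\Pi_m\hat b_i$, Lemma \ref{lem:division} and the cyclicity of the trace give
\[ (m_a+1)\tau_P(m+e_a)=k\sum_i\op{tr}(\Pi_m\hat b_iP\hat c_i),\qquad m_a\tau_P(m)=k\sum_i\op{tr}(\Pi_mP\hat c_i\hat b_i) \]
up to $\bigo(h^\infty)$. Therefore, uniformly for $|m|\leqslant\ep k$,
\begin{equation}\label{eq:theta}
\theta\tau_P=\tau_{\lag P}+\bigo(h^\infty),\qquad\text{where}\quad\lag P=k\sum_i[\hat b_i,P\hat c_i]-P.
\end{equation}

The map $\lag$ preserves each $\Psi_N$. On $\Psi_N/\Psi_{N+1}$ it acts fibrewise by $P\mapsto h^{-1}\sum_r[w_r,P\bar w_r]-P$, the sum being over the components of $w_a$. An ordered monomial $h^lw^\alpha\bar w^\gamma$ is an eigenvector, with eigenvalue $n_a-1+\sum_r\gamma_r$. This is an integer between $0$ and $n-1+N$. So with $\nu=2n+1$ and
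\[ q(x)=\prod_{N=0}^{2\nu-1}\ \prod_{l=0}^{n-1+N}(x-l), \]
we have $q(\lag)\Psi\subset\Psi_{2\nu}$.

\begin{lemme}\label{lem:recurrence}
For large $k$, we have $\partial^\nu q(\theta)d\,(m)=0$ for all $m$ with $|m|\leqslant\ep k$ and $m_a\geqslant|m|/2s$.
\end{lemme}

\begin{proof}
An induction on $\nu$ shows that $\partial^\nu=\frac{m_a!}{(m_a+\nu)!}\,\theta(\theta-1)\cdots(\theta-\nu+1)$. By \eqref{eq:theta}, there is thus $P\in\Psi_{2\nu}$ such that
\[ \partial^\nu q(\theta)d\,(m)=\frac{m_a!}{(m_a+\nu)!}\,\tau_P(m)+\bigo(h^\infty). \]
By Lemma \ref{lem:weight}, $|\tau_P(m)|\leqslant Ck^{2n}((|m|+1)/k)^\nu$. So the right side is $\bigo(k^{2n-\nu})=\bigo(k^{-1})$. The left side is an integer.
\end{proof}

Given positive numbers $\beta'_a$, define
\begin{equation}\label{eq:G}
\hat G_{\beta'}=\chi(\hat\mu)\sum\beta'_a\hat\mu_a+(1-\chi(\hat\mu))\hat\mu ,
\end{equation}
where $0\leqslant\chi\leqslant1$ is supported below $\ep$. This operator is admissible. Its spectrum below a small constant consists of the numbers $h\sum\beta'_a(m_a+n_a/2)$, counted with multiplicity $d(m)$.

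\begin{proof}[End of the proof of Theorem \ref{th:number}]
Let $d'(m)=\RR(L^k\otimes A\otimes S^m)$. We first treat a fixed $m$. Choose rationally independent $\beta'_a$. Rescale $g$ on each eigenbundle so that the field intensities become the $\beta'_a$, and let $\hat H'$ be the corresponding operator. By \eqref{eq:actions}, $\hat H'-\hat G_{\beta'}\in\Psi_3$. Apply \eqref{eq:minmax} in both directions. For large $k$, it shows that $d(m)$ is the size of the cluster of $k\hat H'$ at $\sum\beta'_a(m_a+n_a/2)$. By (C1), $d(m)=d'(m)$.

Next, $d'$ is a polynomial on $\N^s$, of degree at most $2n-1$ in each variable. Indeed, in terms of Chern roots $x$, the part of degree $l$ of $\op{ch}\op{Sym}^{m_a}T_a$ is $\sum_{|\alpha|=m_a}(\alpha\cdot x)^l/l!$, a polynomial in $m_a$ of degree at most $n_a-1+l$. As $\theta$ does not raise the degree, $\partial^\nu q(\theta)d'=0$.

The equation $\partial^\nu q(\theta)u(m)=0$ is a linear recurrence in the direction $e_a$. Its order $\ell$ depends only on $n$, and its leading coefficient is positive. For large $k$, we know that $d=d'$ when $|m|\leqslant2s\ell$. If $|m|>2s\ell$, choose $a$ with $m_a\geqslant|m|/s$. Lemma \ref{lem:recurrence} applies at $m-\ell e_a$. It expresses $(d-d')(m)$ in terms of values of $d-d'$ at points with smaller $|m|$. So $d=d'$ by induction.
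\end{proof}

\section{Proof of Theorem \ref{th:uniform}}\label{sec:uniform}

For $\la<\min_y\min\op{sp}V(y)$ there is nothing to prove. For the other $\la$, the distance to $\Sigma$ is bounded. So by enlarging $C$ we may assume that $k$ is large and $\langle\la\rangle\leqslant\ep k$.

Suppose some $B_i$ is not constant. The levels with $\alpha_i=l$ and the other $\alpha_{i'}$ zero sweep out intervals with endpoints $l\min B_i+\bigo(1)$ and $l\max B_i+\bigo(1)$. These overlap for large $l$. So $\Sigma$ contains a half-line and has finitely many gaps. The result follows from (C2), and from (C1) applied at one point of each gap.

Suppose now that the $B_i$ are constant, and first that $V=0$. Let $\hat G=\hat G_\beta$, so that $R=\hat H-\hat G\in\Psi_3$. The class of $R$ modulo $\Psi_4$ is a scalar cubic form in $(w,\bar w)$ plus $h$ times a matrix valued linear form. On such classes $ik[\hat G,\cdot]$ is semisimple. Its eigenvalues are the $i(\pm\beta_a\pm\beta_b\pm\beta_c)$ on cubic terms and the $\pm i\beta_a$ on linear terms. Hence there is a self-adjoint $W\in\Psi_3$ with scalar principal symbol such that
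\begin{equation}\label{eq:birkhoff}
e^{ikW}\hat He^{-ikW}=\hat G+\bar R\mod\Psi_4,
\end{equation}
where $\bar R$ is the resonant part of the cubic term. Under the non resonance assumption of the theorem, $\bar R=0$.

Let $N=4$ in the non resonant case and $N=3$ in general. Set $\delta=C\langle\la\rangle^{N/2}k^{1-N/2}$. By \eqref{eq:minmax} and Theorem \ref{th:number},
\begin{equation}\label{eq:sandwich}
N_A(\la-\delta)\leqslant N(\la,k)\leqslant N_A(\la+\delta),\qquad N_A(\la):=\sum_{\sum\beta_a(m_a+n_a/2)\leqslant\la}\RR(L^k\otimes A\otimes S^m).
\end{equation}

For general $V$, let $[v_c^-,v_c^+]$ be the components of $\bigcup_y\op{sp}V(y)$, and $A=\bigoplus A_c$ the corresponding spectral splitting. Replace the connection of $A$ by its block diagonal part. This changes the quadratic form of $k^{-1}\Delta_k$ by $\bigo(k^{-1/2})(k^{-1}\|\nabla\psi\|^2+\|\psi\|^2)$, so it moves an eigenvalue $\la$ by $\bigo(k^{-1/2}\langle\la\rangle)$. If $V$ is scalar there is a single block and no change. The min-max principle and \eqref{eq:sandwich} now give, with a larger constant in $\delta$,
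\[ \sum_cN_{A_c}(\la-v_c^+-\delta)\leqslant N(\la,k)\leqslant\sum_cN_{A_c}(\la-v_c^-+\delta). \]
The set $\Sigma$ is the union of the intervals $\sum\beta_a(m_a+n_a/2)+[v_c^-,v_c^+]$. So if $\op{dist}(\la,\Sigma)>\delta$, both bounds equal $\RR(L^k\otimes F_\la)$. The same holds for nearby $\la$, hence $\la$ is not an eigenvalue. \qed

\section{Closed magnetic geodesics and band edges}\label{sec:geod}

In this section and the next, $j_B=j$ and $V=0$, so $s=1$. The trajectories of $H$ are the magnetic geodesics. For a short one, $2\pi S(\gamma)$ is the $\Om$-area of a small disc bounded by the trajectory.

\subsection{An action adapted to the short orbits}

\begin{prop}\label{prop:action}
There is an action $\mu$ such that $H=\mu+G_4+O(6)$, with $G_4$ an invariant quartic form, and with the following property. For small $E>0$, short geodesics of energy $E$ exist. Their least and greatest actions $S_-(E)$, $S_+(E)$ are the minimum and the maximum of $\mu$ on $\{H=E\}$.
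\end{prop}

\begin{proof}
\emph{Step 1. Formal normal form.} Start with any action. Let $\rho_t$ be its flow and $R$ the generator. A non invariant term of degree $N\geqslant3$ in $H$ is removed by the flow of a Hamiltonian of degree $N$. By Borel's lemma we may thus assume that $H$ is invariant up to a flat function. Invariant terms have even degree.

Use the equivariant Morse-Bott lemma and then a flat radial rescaling. We get coordinates in which $H=|w|^2$, $\rho$ is the rotation, and $\Om$ is invariant up to a flat form. From now on $\rho$ is only modified by flat terms, which gives the stated expansion of $H$.

\emph{Step 2. Reduction.} Write $w=ry$ with $y$ in the unit sphere bundle $Y$, and fix an invariant metric on $Y$. The field $X_H$ is a family $X_r$ of vector fields of $Y$, smooth up to $r=0$. It is invariant up to $\bigo(r^\infty)$, and $X_0=R$.

Given $(y,r)$, we look for a $\mathcal C^1$ loop $u:\R/2\pi\mathbb Z\to T_yY$ with mean zero, a vector $v\perp R(y)$, and $T\in\R$, such that $\gamma(t)=\rho_t\exp_yu(t)$ satisfies
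\[ \dot\gamma-TX_r(\gamma)=d(\rho_t\circ\exp_y)_{u(t)}\,v . \]
For $r=0$, $(u,v,T)=(0,0,1)$ is a solution. The linearised operator there is $(u,v,T')\mapsto\dot u-v-T'R(y)$, an isomorphism onto continuous loops. So there is a unique nearby solution, smooth in $(y,r)$.

By uniqueness, $v$ and $T$ are invariant, and $\phi_r(y)=\gamma(0)$ satisfies $\phi_r(\rho_ty)=\gamma(t)$. If $X_r$ were invariant, the solution would have $u=0$. Hence $u=\bigo(r^\infty)$. So $\phi$ is a diffeomorphism near $M$ which preserves $H$ and has infinite contact with the identity. Pulling $\Om$ back by $\phi$, we may assume that
\begin{equation}\label{eq:bottkol}
R=TX_H+v+\bigo(r^\infty|v|).
\end{equation}

The zeros of $v$ are circles, and they are short orbits. There are no other short orbits. Indeed $v=\bigo(r)$ in $\mathcal C^1(Y)$. So in a bounded time $t$, the image in $Y/S^1$ of the trajectory of $y$ moves by $-tv(y)/T+o(|v(y)|)$.

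\emph{Step 3. The averaged form.} Let $\bar\Om$ be the average of $\Om$. Let $\bar\mu$ be the moment map of $\rho$ for $\bar\Om$ which vanishes on $M$. Then $2\pi\bar\mu$ is the $\Om$-area of the disc bounded by a $\rho$-orbit. By \eqref{eq:bottkol},
\[ \iota_R\Om=-T\,dH+\iota_v\bar\Om+\bigo(r^\infty|v|), \]
and the first two terms are invariant. Hence
\begin{equation}\label{eq:beta}
\beta:=\iota_R(\Om-\bar\Om)=\bigo(r^\infty|v|),\qquad d\bar\mu=T\,dH-\iota_v\Om+\bigo(r^\infty|v|).
\end{equation}
On a level of $H$, the kernel of $\Om$ is spanned by $X_r=R+\bigo(r)$, and $v\perp R$. So $cr^2|v|\leqslant|d_Y\bar\mu|\leqslant C|v|$. The short orbits are therefore the critical circles of $\bar\mu$ on the levels, and $S_\pm$ are the extrema of $\bar\mu$ on each level.

A non negative function on $Y$ with bounded Hessian satisfies $|df|^2\leqslant Cf$. Thus
\begin{equation}\label{eq:glaeser}
|v|^2\leqslant Cr^{-4}\min(\bar\mu-S_-,\,S_+-\bar\mu).
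\end{equation}

\emph{Step 4. Moser's argument.} The form $\alpha=\frac1{2\pi}\int_0^{2\pi}t\,\rho_t^*\beta\,dt$ is flat and satisfies
\[ d\alpha=\Om-\bar\Om,\qquad\alpha(R)=0,\qquad\alpha=\bigo(r^\infty|v|). \]
Let $\Om_t=\bar\Om+t\,d\alpha$, define $Z_t$ by $\iota_{Z_t}\Om_t=-\alpha$, and let $\psi_t$ be its flow. Then $\psi_1^*\Om=\bar\Om$. So $\mu=\bar\mu\circ\psi_1^{-1}$ generates a circle action for $\Om$. By the equivariant neighbourhood theorem, it is an action in the sense of \eqref{eq:actions}.

Let $z_t=\psi_t\psi_1^{-1}(z)$. Since $\Om_t(R,Z_t)=\alpha(R)=0$,
\[ \tfrac{d}{dt}\bar\mu(z_t)=-\bar\Om(R,Z_t)=t\,\beta(Z_t). \]
Both $\beta$ and $Z_t$ are flat, and both are $\bigo(r^\infty|v(z)|)$ at $z$. By Gr\"onwall's lemma, they obey the same bound at $z_t$. Hence $\mu(z)-\bar\mu(z)=\bigo(r^\infty|v(z)|^2)$. With \eqref{eq:glaeser}, this gives $|\mu-\bar\mu|\leqslant\min(\bar\mu-S_-,S_+-\bar\mu)$ for small $r$. So $\mu$ and $\bar\mu$ have the same extrema on each level.
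\end{proof}

Along rays, $\partial\mu/\partial H=1+\bigo(H)$. So $S_\pm$ are increasing, with slopes $1+\bigo(E)$, and $E_\pm$ is the inverse function of $S_\mp$. In other words,
\begin{equation}\label{eq:edges}
E_-(I)=\min_{\{\mu=I\}}H,\qquad E_+(I)=\max_{\{\mu=I\}}H .
\end{equation}

\subsection{Proof of the first part of Theorem \ref{th:bands}}

Apply Theorem \ref{th:number} to this $\mu$. As $H-\mu=O(4)$, we can take $W\in h\Psi_1$ in \eqref{eq:birkhoff}. This conjugation does not change principal symbols. So we may assume that $\hat H-\hat\mu\in\Psi_4$.

Let $I=h(m+n/2)$, so that $N_{\hat\mu}(I)=D_{m,k}$. By Lemma \ref{lem:garding} and \eqref{eq:edges}, $\hat H\leqslant E_+(I)+ChI$ on $\mathcal V_{\hat\mu}(I)$. Hence $\la_{k,i}\leqslant kE_+(I)+CI$ for $i\leqslant D_{m,k}$.

Now let $E=E_-(I)-C'hI$ with $C'$ large. The maximum of $\mu$ on $\{H=E\}$ is at most $I-C'hI/2$. By Lemma \ref{lem:garding} with the two operators exchanged, $\hat\mu<I$ on $\mathcal V_{\hat H}(E)$. So $N_{\hat H}(E)\leqslant D_{m-1,k}$. Hence $\la_{k,i}>kE_-(I)-C'I$ for $i>D_{m-1,k}$. \qed

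\section{Quasimodes}\label{sec:quasi}

We prove the second part of Theorem \ref{th:bands}. Let $I=h(m+n/2)$ and $E\in[E_-(I),E_+(I)]$, that is $S_-(E)\leqslant I\leqslant S_+(E)$. We must show that $E$ is within $ChE$ of the spectrum of $h^2\Delta_k$.

For bounded $m$, the band has length $\bigo(h)$ and $D_{m,k}>D_{m-1,k}$, so the first part suffices. We may thus assume that $\hbar=h/E$ is as small as we wish. We will average a coherent state over a time of order $1/E$.

\subsection{Local model}

Let $z\in\{H=E\}$. Take Darboux coordinates for $\om$, centred and orthonormal at the base point of $z$, and radial frames of $L$ and $A$. In suitable linear symplectic coordinates $Z=(y,w)\in\C^n\times\C^n$, the quadratic part of $H$ is $H_2=|w|^2$.

The cubic part is $\frac12\sum x_l\,\partial_lg^{ab}(0)\xi_a\xi_b$. As $g$ is compatible with the constant form $\om$, each $\partial_lg$ is $j$-anti-invariant. So under the flow of $H_2$, the quadratic factor has frequencies $\pm2$, while $x_l$ has frequencies $0,\pm1$. The cubic part therefore has average zero. We remove it by conjugating with $e^{ik\op{Op}(f)}$, where $f$ is a cubic polynomial cut off outside a fixed ball.

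The Weyl symbol of $h^2\Delta_k$ near $0$ becomes $H_2+\bigo(|Z|^4)+h\,\bigo(|Z|^2)+\bigo(h^2)$. Rescale $Z$ by $\sqrt E$ and divide by $E$. We get the $\hbar$-Weyl quantisation of $H_2+EK_\hbar$. Here $K_\hbar=K+\bigo(\hbar)$ with $K$ scalar, all derivatives being bounded on compact sets, with uniform polynomial growth at infinity.

Cut $K_\hbar$ off outside a large fixed ball, and call $P$ the resulting operator on $\R^{2n}$. Let $p=H_2+EK$, and let $z_t$ be the trajectory in $\{p=1\}$ issued from the point corresponding to $z$. Put $T=\tau/E$, where the small constant $\tau$ is fixed below and $E\leqslant\tau$. For $|t|\leqslant2T$, the flow of $p$ differs from that of $H_2$ by $\bigo(E|t|)$ in $\mathcal C^1$. In particular $z_t$ stays well inside the ball.

\subsection{Choice of the trajectory}

Let $\Theta(s,s')$ be the symplectic area bounded by the arc $z_{[s,s']}$ and its chord. Let $t_1=2\pi+\bigo(E)$ be the time at which $d=z_{t_1}-z_0$ is orthogonal to $\dot z_0$. Then $d=\bigo(E)$.

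If $z$ lies on a short orbit $\gamma$, then $d=0$ and $E\,\Theta(0,t_1)=2\pi S(\gamma)$. Join orbits of actions $S_-(E)$ and $S_+(E)$ by a path in the connected level $\{H=E\}$, choosing the charts continuously along it. By the intermediate value theorem, we can choose $z$ so that
\begin{equation}\label{eq:BS}
\Theta(0,t_1)/\hbar=2\pi(m+n/2).
\end{equation}

\begin{lemme}\label{lem:phase}
Let $|t|\leqslant2T$, and write $t=lt_1+u$ with $l\in\mathbb Z$ and $|u|\leqslant t_1/2$. Then $|z_t-z_0|$ is comparable to $|u|+|ld|$, and
\[ \Theta(0,t)=l\,\Theta(0,t_1)+\bigo\bigl((\tau+|u|)\,|z_t-z_0|^2\bigr). \]
\end{lemme}

\begin{proof}
The time $t_1$ map is $\bigo(E)$-close to the identity in $\mathcal C^1$. So all the steps $z_{(i+1)t_1}-z_{it_1}$ equal $d+\bigo(\tau|d|)$. The vector $z_t-z_{lt_1}$ has length comparable to $|u|$, and it is almost orthogonal to $d$ when $u$ is small. As $|ld|=\bigo(\tau)$, the first claim follows.

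Differentiating the area gives
\[ \partial_{s'}\Theta=\tfrac12dp(z_{s'})(z_{s'}-z_s),\qquad\partial_s\Theta=\tfrac12dp(z_s)(z_{s'}-z_s). \]
Since $p(z_s)=p(z_{s'})$, the first expression is $\bigo(|z_{s'}-z_s|^2)$. So $\Theta(0,t)-\Theta(0,lt_1)=\bigo(|u|\,|z_t-z_0|^2)$.

The sum of the two expressions is the trapezoid rule for $p(z_{s'})-p(z_s)=0$, and $p'''=\bigo(E)$. Hence $\frac d{ds}\Theta(s,s+t_1)=\bigo(E|d|^3)$. So each turn has area $\Theta(0,t_1)+\bigo(\tau|d|^3)$. Finally, $\Theta(0,lt_1)$ is the sum of the areas of the turns and of the polygon with vertices $z_{it_1}$. By the estimate on the steps, the polygon has area $\bigo(\tau|ld|^2)$.
\end{proof}

\subsection{Averaging a coherent state}

Let $\varphi$ be the standard coherent state at $z_0$, with a fixed polarisation in $A$. We follow the usual propagation argument \cite{CR}. Up to its action phase, $e^{-it(P-1)/\hbar}\varphi$ is a wave packet centred at $z_t$. In units of $\sqrt\hbar$, its profile $u_t$ solves $i\dot u=\op{Op}(H_2+Er_t)u$, where
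\[ r_t(X)=\hbar^{-1}\bigl(K_\hbar(z_t+\sqrt\hbar X)-K(z_t)-\sqrt\hbar\,dK(z_t)X\bigr). \]
We have $r_t=\bigo(\langle X\rangle^2)$, $dr_t=\bigo(\langle X\rangle)$, and the higher derivatives are bounded. Commute the equation with powers of $\op{Op}(1+|X|^2)$, which commute with $\op{Op}(H_2)$, and apply Gr\"onwall's lemma. This bounds $u_t$ in the Schwartz space for $|t|\leqslant2T$. By Duhamel's formula, $u_t=e^{-int/2}u_0+\bigo(E|t|)$ in that space.

Set $\ell(t)=|z_t-z_0|/\sqrt\hbar$ and $c(t)=\langle e^{-it(P-1)/\hbar}\varphi,\varphi\rangle$. We deduce that
\[ c(t)=e^{i\Theta(0,t)/\hbar-int/2}\bigl(e^{-\ell^2/4}+\bigo(\tau\langle\ell\rangle^{-4})\bigr). \]
By \eqref{eq:BS} and Lemma \ref{lem:phase}, the phase is $\bigo((\tau+\sqrt\hbar)\langle\ell\rangle^3)$ modulo $2\pi$. So
\begin{equation}\label{eq:corr}
c(t)=e^{-\ell^2/4}+\bigo\bigl((\tau+\sqrt\hbar)\langle\ell\rangle^{-4}\bigr).
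\end{equation}
Let $J=\sqrt\hbar\,\bigl(1+\min(T,\sqrt\hbar/|d|)\bigr)$. Since $\ell$ is comparable to $(|u|+|ld|)/\sqrt\hbar$,
\[ \int_{|t|\leqslant2T}\langle\ell\rangle^{-4}dt\leqslant CJ,\qquad\int_{|t|\leqslant T/2}e^{-\ell^2/4}dt\geqslant C^{-1}J, \]
with $C$ independent of $\tau$.

Let $\chi\geqslant0$ be even, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Set
\[ \psi=\int\chi(t/T)\,e^{-it(P-1)/\hbar}\varphi\,dt. \]
Fix $\tau$ small and take $\hbar$ small. By \eqref{eq:corr} and an integration by parts,
\begin{gather*}
\|\psi\|^2=T\int(\chi*\chi)(t/T)\,c(t)\,dt\geqslant C^{-1}TJ,\\
\|(P-1)\psi\|^2\leqslant C\hbar^2T^{-1}\int_{|t|\leqslant2T}|c(t)|\,dt\leqslant C\hbar^2T^{-1}J.
\end{gather*}
Hence $\|(P-1)\psi\|\leqslant CE\hbar\|\psi\|$.

It remains to remove the cut-offs. Since $d=\bigo(E)$, we have $J\geqslant C^{-1}\hbar T$, so $T\leqslant C\hbar^{-1/2}\|\psi\|$. The wave packets have Schwartz profiles. So the cut-off in $EK_\hbar$ contributes $ET\,\bigo(\hbar^\infty)$. The cut-offs needed to return to $M$ lie at distance of order $E^{-1/2}$ in the rescaled variables, and contribute $T\,\bigo(h^\infty)$. Both errors are $\bigo(E\hbar)\|\psi\|$. Multiplying by $E$, we obtain a quasimode of $h^2\Delta_k$ at energy $E$ with error $CE^2\hbar=ChE$. \qed

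\section{Miscellaneous proofs}\label{sec:misc}

\subsection{The quartic term}

Write $G_4=\frac12\tilde\kappa\mu^2$ in Proposition \ref{prop:action}, where $\tilde\kappa$ depends only on the direction. We prove that $\tilde\kappa=\kappa$.

Let $J=-j$. Consider a trajectory with initial velocity $a=rv$, $|v|=1$. After time $2\pi$, its displacement in phase space is $2\pi X_{G_4}+\bigo(r^5)$. Let $\delta a$ be the change of velocity, computed by parallel transport along the chord between the endpoints. Pair the displacement with $\Om(\mathcal E,\cdot)$, where $\mathcal E$ is the Euler field in $w$. To leading order this one-form is $g(Ja,\delta a)$, and $\Om(\mathcal E,X_{G_4})=4G_4$. Hence
\begin{equation}\label{eq:advance}
g(Ja,\delta a)=\pi\tilde\kappa(v)r^4+\bigo(r^5).
\end{equation}

We now compute $\delta a$ with the Hermitian connection $\tilde\nabla=\nabla-\frac12J\nabla J$. In a $\tilde\nabla$-parallel unitary frame along the trajectory, the velocity $u$ solves $\dot u=iu+Q_t(u)$, where $Q(u)=-\frac12J(\nabla_uJ)u$. Since $d\om=0$, we have $\nabla_{Ju}J=-J\nabla_uJ$. So $Q(e^{it}u)=e^{-2it}Q(u)$, and $b=e^{-it}u$ solves $\dot b=e^{-3it}Q_t(b)$.

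The first order variation of $Q_t$ along the trajectory has frequencies $0,\pm1$, so it does not contribute over one period. With $Q(\cdot,\cdot)$ the polarisation of $Q$, two iterations give
\[ b(t)=a+\tfrac i3(e^{-3it}-1)Q(a)+\bigo(r^3),\qquad b(2\pi)=a-\tfrac{4\pi i}{3}Q(a,Q(a))+\bigo(r^4). \]
Polarising $g(Q(u),u)=0$ yields $2g(Q(a,Q(a)),a)=-|Q(a)|^2$. So this term contributes $\frac{2\pi}3|Q(a)|^2=\frac\pi6r^4|(\nabla_vJ)v|^2$ to \eqref{eq:advance}.

To leading order, the trajectory bounds a disc of area $\pi r^2$ in the plane $(v,Jv)$. So the holonomy of the frame contributes $\pi r^4\tilde K$, where $\tilde K=g(\tilde R(v,Jv)Jv,v)$. The curvature $\tilde R(X,Y)$ is the $J$-linear part of the Riemann curvature minus $\frac14[\nabla_XJ,\nabla_YJ]$. This gives $\tilde K=K(v,Jv)-\frac12|(\nabla_vJ)v|^2$. Adding the two contributions, $\tilde\kappa=K(v,Jv)-\frac13|(\nabla_vJ)v|^2=\kappa$.

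\subsection{Proof of Corollary \ref{cor:gaps}}

The expansion of $E_\pm$ follows from \eqref{eq:edges} and $G_4=\frac12\kappa\mu^2$. As $E_-$ has slope $1+\bigo(I)$, the signed distance between consecutive bands is
\[ k\bigl(E_-(I+h)-E_+(I)\bigr)=1-\frac{\varpi m^2}{2k}+\bigo\Bigl(\frac{m+1}k+\frac{m^3}{k^2}\Bigr). \]
When it exceeds a large multiple of $(m+1)/k$, the two parts of Theorem \ref{th:bands} show that it equals $\Gamma_{m,k}+\bigo((m+1)/k)$.

If $\varpi>0$, this is the case for $m\leqslant\sqrt{2k/\varpi}-C$. For $\sqrt{2k/\varpi}+C\leqslant m\leqslant\ep k$ the distance is negative, so the bands overlap and the second part of Theorem \ref{th:bands} applies.

If $\varpi=0$, the distance is close to $1$ for $m\leqslant\ep k^{2/3}$. If all the geodesics of small energy are short, then $v=0$ in \eqref{eq:bottkol}. Hence $E_-=E_+$, and the distance is $1+\bigo(I)$. This happens for K\"ahler metrics of constant holomorphic sectional curvature, whose slow magnetic geodesics are circles in totally geodesic complex curves. \qed

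\subsection{Optimality}\label{sec:optimal}

\emph{Theorem \ref{th:bands}.} On a flat K\"ahler torus with $A=L$, we have $\band_{m,k}=\{m+n/2\}$, while the eigenvalues are $(1+1/k)(m+n/2)$. So the remainder cannot be improved. On a hyperbolic surface with $A$ trivial, $D_{m,k}-D_{m-1,k}=|\chi(M)|(k-m-\frac12)$ is negative for $m\geqslant k$. So the range of $m$ can only be improved by a constant factor.

\emph{The second bound of Theorem \ref{th:uniform}.} On the unit sphere, the eigenvalues are $m+\frac12+m(m+1)/2k$ \cite{IL}. For $1\leqslant m\leqslant\sqrt k/2$, their distance to $\Sigma$ is of order $m^2/k$.

\emph{The bound \eqref{eq:32}.} Let $M$ be a Kodaira-Thurston nilmanifold, with an orthonormal frame whose only non zero bracket is $[e_1,e_2]=e_3$. Let $\om=e^1\wedge e^3+2e^2\wedge e^4$, and choose the lattice so that $\om/2\pi$ is integral. Take $A$ trivial and $V=0$. Then $(\beta_1,\beta_2)=(1,2)$ and $\Sigma=\frac32+\N$. The velocity satisfies
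\[ \dot v_1=v_3-v_2v_3,\qquad\dot v_3=-v_1,\qquad\dot v_2=2v_4+v_1v_3,\qquad\dot v_4=-2v_2. \]
So $\{H,\frac12(v_2^2+v_4^2)\}=v_1v_2v_3$, which has non zero average under the linearised flow. Here $\frac12(v_2^2+v_4^2)=2\mu_2+O(3)$, so this average is $\{\bar H_3,2\mu_2\}$, where $\bar H_3$ is the resonant cubic part of $H$. Hence $\bar H_3\neq0$.

By averaging, we may take $\bar R\in\Psi_3$ in \eqref{eq:birkhoff} self-adjoint and commuting with $\hat G$. Its principal symbol is $\bar H_3+O(4)$. Let $E=\la/k$ with $\la_0\leqslant\la\leqslant ck^{1/3}$, where $\la_0$ is large and $c$ small. Since $\bar H_3$ is odd, there is a point where $\sigma(\hat G)=E$ and $\bar H_3\geqslant C^{-1}E^{3/2}$. A coherent state $\varphi$ at this point satisfies
\[ \|(\hat G-E)\varphi\|=\bigo(\sqrt{hE}),\qquad\|\bar R\varphi\|=\bigo(E^{3/2}),\qquad\langle\bar R\varphi,\varphi\rangle\geqslant(2C)^{-1}E^{3/2}. \]
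So $\hat G$ and $\bar R$ have a joint eigenvector whose eigenvalues are comparable to $E$ and $E^{3/2}$ respectively. By Lemma \ref{lem:weight}, it is a quasimode of the operator \eqref{eq:birkhoff} with error $\bigo(E^2)$. Thus $k^{-1}\Delta_k$ has an eigenvalue comparable to $\la$ whose distance to $\Sigma$ is comparable to $\la^{3/2}k^{-1/2}$.

\end{document}
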